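\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\depth}{depth}
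\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Character varieties and the Cartier operator]{Log Calabi--Yau compactifications of $SL(2,\CC)$ character varieties via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arg\"uz--Bousseau on log Calabi--Yau compactifications of $SL(2,\CC)$ character varieties, and of the general criterion for filtered algebras that underlies it. We construct a volume form by Nakayama's lemma, and check along a single boundary divisor that its reduction modulo $p$ is fixed by the Cartier operator. This gives log canonicity without semi log canonical pairs, inversion of adjunction or Hodge theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The representations of a surface group in a complex reductive group, taken up to conjugation, form an affine variety called a character variety. A long-standing expectation is that these varieties resemble algebraic tori at infinity: they should have compactifications with an anticanonical boundary and mild singularities.

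For $SL(2,\CC)$, this was proved by Arg\"uz--Bousseau \cite{AB}, using the compactifications of Ayilliath-Kutteri--Farajzadeh-Tehrani--Frohman \cite{AFF} and Farajzadeh-Tehrani--Frohman \cite{FF}. The purpose of this paper is to give a simpler proof. The point is that, once the boundary is known to be anticanonical, log canonicity of the whole pair follows from a computation at the generic point of one boundary divisor.

We fix notation in \S\ref{sec_character}--\ref{sec_pairs}, and give the statements in \S\ref{sec_results}.

\subsection{Character varieties}\label{sec_character}
Let $\bS_g$ be a closed connected oriented surface of genus $g$, and let $\bS_{g,n}$ be obtained from it by removing $n>0$ points. Put $G=SL(2,\CC)$ and
\[ \Ch_g:=\Hom(\pi_1(\bS_g),G)/\!/G\,. \]
For $t\in\CC^n$, the \emph{relative character variety} $\Ch_{g,n}^t$ is the locus in $\Hom(\pi_1(\bS_{g,n}),G)/\!/G$ where the monodromy around the $i$-th puncture has trace $t_i$ for each $i$. Write $t_i=\lambda_i+\lambda_i^{-1}$. One calls $t$ \emph{Kostov generic} if none of the products $\lambda_1^{\pm1}\cdots\lambda_n^{\pm1}$ equals $1$.

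\subsection{Log Calabi--Yau pairs and volume forms}\label{sec_pairs}
A \emph{log Calabi--Yau compactification} of $X$ consists of a normal projective variety $Y$ and a reduced effective divisor $D$ with $Y\setminus D=X$ and $K_Y+D\sim0$. The last condition says that $\divi\Omega=-D$ for some rational form $\Omega$ of top degree.

For a rational top form $\eta$ and a prime divisor $E$ on a normal variety birational to $Y$, put
\[ \ell_E(\eta):=1+\ord_E(\eta)\,,\qquad \ell_E(0):=+\infty\,. \]
The numbers $\ell_E(\Omega)$ are the log discrepancies of $(Y,D)$. Thus $(Y,D)$ is \emph{log canonical} exactly when $\ell_E(\Omega)\geq0$ for all $E$. For klt and divisorial log terminal (dlt) singularities, see \cite[\S2.3]{KM}. Given nonzero rational functions $y=(y_1,\dots,y_d)$, we write
\[ \dlog y:=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}\,. \]

\subsection{Main results}\label{sec_results}
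Theorems \ref{thm_A}, \ref{thm_B} and \ref{thm_C} below are due to Arg\"uz--Bousseau, and carry the same letters in \cite{AB}. We reprove all three.

\begin{mainthm}\label{thm_A}
Let $g\geq0$.
\begin{itemize}
\item[(i)] \emph{(Compact case)} $\Ch_g$ has a dlt log Calabi--Yau compactification.
\item[(ii)] \emph{(Punctured case)} Let $n>0$ and $t\in\CC^n$. Then $\Ch_{g,n}^t$ has a log canonical log Calabi--Yau compactification, which can be taken dlt when $t$ is Kostov generic.
\end{itemize}
\end{mainthm}

This is deduced from a statement about the explicit compactifications recalled in \S\ref{sec_multicurves}.

\begin{mainthm}\label{thm_B}
The following compactifications are log canonical and log Calabi--Yau.
\begin{itemize}
\item[(i)] \emph{(Compact case)} For $g\geq2$, the compactification of $\Ch_g$ attached in \cite{AFF} to any pants decomposition with an embedded dual graph.
\item[(ii)] \emph{(Punctured case)} For $n>0$, $2g-2+n>0$ and $t\in\CC^n$, the compactification of $\Ch_{g,n}^t$ attached in \cite{FF} to any ideal triangulation.
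\end{itemize}
\end{mainthm}

Theorem \ref{thm_B} is in turn a case of a criterion for filtered algebras, whose terms are explained in \S\ref{sec_filtrations}--\ref{sec_cones}. From now on, $\kk$ is an algebraically closed field of characteristic zero.

\begin{mainthm}\label{thm_C}
Let $R$ be an integrally closed domain over $\kk$ with a projective filtration, and let $(Y,D)$ be the resulting compactification of $X=\Spec R$. Let $\Sigma$ be a cone complex in which any two cones meet in a cone, and let $h\geq 0$ be an integral piecewise linear function on $\Sigma$. Suppose that $h^{-1}(1)$ is homeomorphic to a sphere, and that $\gr R$ is isomorphic to $\kk[\Sigma]$, graded by $h$. Then:
\begin{itemize}
\item[(i)] $Y$ is a normal Cohen--Macaulay projective variety, and $D$ is a reduced divisor;
\item[(ii)] $K_Y+D\sim0$;
\item[(iii)] $(Y,D)$ is log canonical.
\end{itemize}
\end{mainthm}

In \cite{AB} the filtration is also assumed to come from a subdegree. We do not use this hypothesis. The hardest part of Theorem \ref{thm_C} is (iii), and we obtain it from the following statement, which involves no filtration.

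\begin{mainthm}\label{thm_D}
Let $Y$ be a normal projective variety of dimension $d$ over $\kk$, let $D$ be a reduced effective divisor, and let $\Omega$ be a rational $d$-form with $\divi\Omega=-D$. Suppose that, for one component $D_1$ of $D$ and some $y_1,\dots,y_d\in\kk(Y)^\times$, the form $\Omega-\dlog y$ has no pole along $D_1$. Then $(Y,D)$ is log canonical.
\end{mainthm}

The idea is as follows. In characteristic $p$, the Cartier operator creates no poles, keeps simple poles at most simple, and lowers the order of every multiple pole. So it sends $\Omega$ to a constant multiple of $\Omega$. It also fixes $\dlog y$, which forces the constant to be $1$. Hence $\Omega$ cannot have a multiple pole on any birational model.

\subsection{Outline of the paper}
Definitions and the facts we need from \cite{AFF,FF} are collected in \S\ref{sec_review}. In \S\ref{sec_applications}, we deduce Theorems \ref{thm_B} and \ref{thm_A} from Theorem \ref{thm_C}. Theorems \ref{thm_D} and \ref{thm_C} are proved in \S\ref{sec_proof}, using only textbook material. No result of \cite{AB} is assumed.

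\subsection{Related works}

\subsubsection{Earlier proofs}
Arg\"uz--Bousseau prove Theorem \ref{thm_C} by degenerating $(Y,D)$ to a projective stable toric pair. They show that this pair is semi log canonical and log Calabi--Yau, and then carry both properties to nearby fibers, using the relative Picard scheme and the openness of semi log canonicity in families. Our \S\ref{sec_proof} replaces that argument. The passage from Theorem \ref{thm_C} to Theorems \ref{thm_A} and \ref{thm_B} follows theirs and uses the same outside results, with one addition explained in Remark \ref{rem_markov}.

In the punctured case, Whang \cite{Whang} had already found compactifications with $K_Y+D\sim0$. Gorenstein Rees algebras, which we also use, appear in the work of Kim \cite{Kim} on $SL(3,\CC)$ and of Su \cite{Su} on reductive groups, both for punctured surfaces. Su proves log canonicity in two ways: by inversion of adjunction, and by combining a Poisson compactification with mixed and non-abelian Hodge theory. Huang--Su \cite[Theorem 1.2]{HS2}, building on \cite{HS1}, treat closed surfaces for $SL(r,\CC)$ and $GL(r,\CC)$ by computing the Goldman volume form in torus coordinates on a cover. These works reach groups that we do not consider.

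\subsubsection{Frobenius splitting}
The ideas in Theorem \ref{thm_D} are classical. Mehta--Ramanathan \cite{MR} observed that, on a complete variety, one can test at a single point whether an anticanonical section gives a Frobenius splitting; see also \cite{LMP} and \cite[\S1.3]{BK}. Hara--Watanabe \cite[Theorem 3.3]{HW} showed that $F$-pure pairs are log canonical. Theorem \ref{thm_D} combines these two arguments in a birational form. A related result in characteristic zero is due to Ambro \cite[Theorem 6.3]{Ambro}: if a proper Calabi--Yau pair is not log canonical, then its non-log canonical locus meets every log canonical center. Our contribution is the application of this principle to Theorem \ref{thm_C}.

\subsubsection{Toric face rings}
The algebras $\kk[\Sigma]$ are called toric face rings. They are known to be Gorenstein when $\Sigma$ is a cone over a sphere, and the complex \eqref{eq_complex} is also known \cite{IR,OY}. We include a proof in \S\ref{sec_vertex} because we need an explicit generator of the canonical module. It is obtained by gluing toric volume forms, as in \cite[\S4.2]{AB}.

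\section{Filtrations and cone complexes}\label{sec_review}

This section contains no new results. We set up the language of Theorem \ref{thm_C} in \S\ref{sec_filtrations}--\ref{sec_cones}, and describe the filtrations on character varieties in \S\ref{sec_multicurves}.

\subsection{Rees algebras and compactifications}\label{sec_filtrations}
A \emph{projective filtration} of a $\kk$-algebra $R$ is a chain of subspaces $\kk=F_0\subset F_1\subset\cdots$ with union $R$, such that $F_iF_j\subset F_{i+j}$ and the Rees algebra
\[ S:=\bigoplus_{j\geq0}F_js^j\subset R[s] \]
is finitely generated. We grade $S$ by the power of $s$. Then $S[s^{-1}]=R[s^{\pm1}]$ and $S/sS=\gr R$. The associated compactification is
\[ Y:=\Proj S\ \supset\ D:=\Proj(\gr R)\,. \]
The open set $Y\setminus D=\{s\neq0\}$ is $\Spec R$.

\subsection{Cone complexes and their algebras}\label{sec_cones}
A \emph{cone complex} $\Sigma$ is a finite collection of rational polyhedral cones, closed under taking faces and glued along faces into a space $|\Sigma|$ in which each cone embeds. Each cone $\sigma$ comes with a lattice $M_\sigma$ in its linear span, and faces carry the induced lattices. A function on $|\Sigma|$ is \emph{integral piecewise linear} if it is an integral linear function on each cone. We always assume that two cones meet in a cone, which is then a face of both.

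The algebra $\kk[\Sigma]$ has a basis of monomials $z^m$ indexed by the integral points of $|\Sigma|$. The product $z^mz^{m'}$ is $z^{m+m'}$ if some cone contains both $m$ and $m'$, and is zero otherwise. An integral piecewise linear function $h\geq0$ gives the grading $\deg z^m=h(m)$. Killing the monomials outside a cone $\sigma$ gives a surjection onto the monoid algebra $\kk[\sigma]:=\kk[\sigma\cap M_\sigma]$. Together these maps embed $\kk[\Sigma]$ in $\prod_\sigma\kk[\sigma]$. So $\kk[\Sigma]$ is reduced, and its minimal primes correspond to the maximal cones.

\subsection{Multicurve filtrations}\label{sec_multicurves}
Let $X=\Spec R$ be one of the following varieties, with the indicated finite set $\cC$ of curves or arcs.
\begin{itemize}
\item $X=\Ch_g$ with $g\geq2$. Here $\cC$ is the set of $9g-9$ curves attached in \cite[\S3]{AFF} to a pants decomposition and an embedded dual graph.
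\item $X=\Ch_{g,n}^t$ with $n>0$, $3g-3+n>0$ and $t\in\CC^n$. Here $\cC$ is the set of edges of an ideal triangulation.
\end{itemize}

\begin{proposition}[{\cite[\S2.2]{BS}, \cite[Theorem 1.1]{Whang}}]\label{prop_normal}
The algebra $R$ is an integrally closed domain.
\end{proposition}

The algebra $R$ has a basis $(T_\gamma)$ indexed by the isotopy classes of multicurves with no contractible or peripheral component. The function $T_\gamma$ is the product of the traces along the components of $\gamma$, with a sign fixed by a spin structure. Let $\iota(\gamma)\in\RR_{\geq0}^{\cC}$ be the vector of geometric intersection numbers of $\gamma$ with the elements of $\cC$, and let $h$ be the sum of the coordinates on $\RR^{\cC}$. Let $F_j$ be the span of the $T_\gamma$ with $h(\iota(\gamma))\leq j$.

\begin{proposition}[{\cite[Theorems 1.4, 1.5 and 4.2]{AFF}, \cite[Theorem 1.7 and \S2.3--2.4]{FF}}]\label{prop_leading}
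The subspaces $F_j$ form a projective filtration. The map $\iota$ is a bijection onto the integral points of a complex $\Sigma$ of cones in $\RR_{\geq0}^{\cC}$. These cones meet along common faces, and each carries a finite index sublattice of its standard lattice. The slice $|\Sigma|\cap h^{-1}(1)$ is homeomorphic to a sphere, and sending the leading term of $T_\gamma$ to $z^{\iota(\gamma)}$ gives a graded isomorphism $\gr R\simeq\CC[\Sigma]$.
\end{proposition}

The compactifications in Theorem \ref{thm_B} are, by definition, those given by these filtrations. Their log Calabi--Yau property is not established in \cite{AFF,FF}; see \cite[Remark 1.6]{AFF} and \cite[Remark 1.8]{FF}.

\section{Log Calabi--Yau compactifications of character varieties}\label{sec_applications}

In this section we assume Theorem \ref{thm_C}. We prove Theorem \ref{thm_B} in \S\ref{sec_lc} and Theorem \ref{thm_A} in \S\ref{sec_dlt}.

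\subsection{Log canonical compactifications}\label{sec_lc}

\begin{proof}[Proof of Theorem \ref{thm_B}]
For $(g,n)=(0,3)$ the variety is a point. In all other cases, Propositions \ref{prop_normal} and \ref{prop_leading} are the hypotheses of Theorem \ref{thm_C}.
\end{proof}

\subsection{Dlt compactifications}\label{sec_dlt}
To make the compactification dlt without changing its interior, we need to know the singularities of the interior.

\begin{lemma}\label{lem_interior}
The varieties $\Ch_g$ for $g\geq1$, and $\Ch_{g,n}^t$ for Kostov generic $t$, are $\QQ$-factorial and klt.
\end{lemma}

\begin{proof}
For $g\geq1$, the variety $\Ch_g$ is $\QQ$-factorial with symplectic, hence canonical, singularities \cite{BS,Shu}.

Let $t$ be Kostov generic, and let $Q_i\subset G$ be the set of matrices of trace $t_i$. Then $\Ch_{g,n}^t=V/\!/G$, where $V\subset G^{2g}\times\prod_iQ_i$ is defined by
\[ \mu:=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_n=1\,. \]
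Every representation in $V$ is irreducible, because an invariant line would give a relation $\prod_i\lambda_i^{\pm1}=1$. So $PGL(2,\CC)$ acts freely, and $V\to\Ch_{g,n}^t$ is a principal bundle by Luna's slice theorem. Both properties in the lemma descend along smooth surjections, so it suffices to prove them for $V$.

If $t_i\neq\pm2$, then $Q_i$ is smooth and we put $\widetilde Q_i=Q_i$. If $t_i=\pm2$, then $Q_i$ is the quotient of $\widetilde Q_i=\CC^2$ by $\{\pm1\}$, through the $G$-equivariant map $v\mapsto\pm(\mathrm{id}+\det(v,\cdot)v)$. Thus $V$ is a quotient of $\widetilde V:=\{\mu=1\}\subset G^{2g}\times\prod_i\widetilde Q_i$ by a finite group. Quotient singularities are $\QQ$-factorial and klt \cite[\S5.1--5.2]{KM}, so it remains to see that $\mu$ is a submersion along $\widetilde V$.

This is the usual computation. Let $\xi\in\mathfrak{sl}_2$ be orthogonal, for the trace form, to the image of $d\mu\cdot\mu^{-1}$. Conjugating a factor $c$ gives the right-trivialized tangent vectors $(1-\Ad_c)u$, for $u\in\mathfrak{sl}_2$. Varying a factor $[a,b]$ gives the vectors $\Ad_a(1-\Ad_b)u$ and $\Ad_{ab}(1-\Ad_a^{-1})u$. An element orthogonal to these vectors commutes with $c$, respectively with $a$ and $b$. Going through the factors of $\mu$ from left to right, we find that $\xi$ commutes with the whole representation. Hence $\xi=0$.
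\end{proof}

\begin{remark}\label{rem_markov}
At this point \cite{AB} uses that $\Ch_{g,n}^t$ is smooth for Kostov generic $t$. This can fail when some $t_i=\pm2$. For example, $\Ch_{1,1}^{-2}$ is the cubic $x^2+y^2+z^2=xyz$, which has a node. This example and a more general form of the punctured case of Lemma \ref{lem_interior} appear in \cite[\S1]{Su}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_A}]
In genus zero with at most three punctures, the variety is a point or is empty. Also $\Ch_1=\Ch_{1,1}^{2}$, because two elements of $G$ whose commutator has trace $2$ have a common eigenvector. So in every nontrivial case, Theorem \ref{thm_B} gives a log canonical log Calabi--Yau compactification $(Y,D)$ of the character variety $X$.

Suppose now that $X$ is as in Lemma \ref{lem_interior}. Take a dlt modification \cite[Theorem 3.1]{KK}. This is a projective birational morphism $f:Y'\to Y$ such that $(Y',D')$ is dlt and $K_{Y'}+D'=f^*(K_Y+D)$, where $D'$ is the sum of the strict transform of $D$ and all the exceptional divisors. In particular $K_{Y'}+D'\sim0$. The exceptional divisors have log discrepancy $0$ and $X$ is klt, so they map into $D$. Since $X$ is $\QQ$-factorial, the exceptional locus over $X$ has pure codimension one \cite[Corollary 2.63]{KM}, and so it is empty. Thus $f^{-1}(X)\simeq X$. This open set is affine, so its complement has pure codimension one and equals $D'$.
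\end{proof}

\section{Proof of the criterion}\label{sec_proof}

We prove Theorem \ref{thm_D} in \S\ref{sec_cartier}. In \S\ref{sec_vertex}, we write down a generator of the canonical module of $\kk[\Sigma]$. In \S\ref{sec_end}, we lift it to a volume form on $X$ to which Theorem \ref{thm_D} applies.

\subsection{Log canonicity from the Cartier operator}\label{sec_cartier}
Let $K$ be the function field of a $d$-dimensional variety over an algebraically closed field of characteristic $p>0$. If $x=(x_1,\dots,x_d)$ satisfies $\dlog x\neq0$, then the monomials $x^a$ with $a\in\{0,\dots,p-1\}^d$ form a basis of $K$ over $K^p$. The \emph{Cartier operator} is the additive map on rational $d$-forms given by
\begin{equation}\label{eq_cartier}
C\Big(\sum_a f_a^p\,x^a\,\dlog x\Big)=f_0\,\dlog x\,.
\end{equation}
The one fact we quote is that $C$ does not depend on the choice of $x$; see \cite[Theorem 7.2]{Katz} or \cite[\S1.3]{BK}.

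\begin{lemma}\label{lem_cartier}
The following hold:
\begin{itemize}
\item[(i)] $C(\dlog y)=\dlog y$ for all $y_1,\dots,y_d\in K^\times$.
\item[(ii)] $p\,\ell_E(C\eta)\geq\ell_E(\eta)$ for every rational $d$-form $\eta$ and every prime divisor $E$ on a normal variety with function field $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear if $\dlog y=0$, and otherwise is \eqref{eq_cartier} with $x=y$.

For (ii), take local coordinates $x$ at a general point of $E$ such that $E=\{x_1=0\}$. Write $\eta=f\dlog x$ and $f=\sum_af_a^px^a$. Then $\ell_E(\eta)=\ord_Ef$ and $\ell_E(C\eta)=\ord_Ef_0$. The terms $f_a^px^a$ of least order along $E$ all have the same exponent $a_1$, because their order is congruent to $a_1$ modulo $p$. Their leading coefficients cannot cancel, because the monomials $x_2^{a_2}\cdots x_d^{a_d}$ are linearly independent over the $p$-th powers in the function field of $E$. Hence
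\[ \ord_Ef=\min_a\,(p\ord_Ef_a+a_1)\leq p\ord_Ef_0\,.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
We must show that $\ell_E(\Omega)\geq0$ for a given prime divisor $E$ on a normal variety $Y'$ birational to $Y$.

We first prove this over an algebraically closed field of characteristic $p$. By Lemma \ref{lem_cartier}(ii), along any prime divisor the operator $C$ preserves the condition $\ell>0$ of having no pole, and the condition $\ell\geq0$ of having at most a simple pole. Therefore $C\Omega/\Omega$ has no pole on the normal projective variety $Y$, and so it is a constant $c$. Put $\eta=\Omega-\dlog y$. Lemma \ref{lem_cartier}(i) gives
\[ (c-1)\,\Omega=C\eta-\eta\,. \]
The right-hand side has no pole along $D_1$, while $\Omega$ has one. So $c=1$, that is, $C\Omega=\Omega$. Now Lemma \ref{lem_cartier}(ii) reads $p\,\ell_E(\Omega)\geq\ell_E(\Omega)$, and hence $\ell_E(\Omega)\geq0$.

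Over $\kk$, we reduce modulo $p$. The varieties $Y$ and $Y'$, an isomorphism between dense open subsets of them, $E$, the components of $D$, $\Omega$ and the $y_i$ are all defined over a finitely generated subring $B\subset\kk$. Put $e=\ord_E\Omega$. After enlarging $B$, the following three facts hold over $B$:
\begin{itemize}
\item $\Omega$ generates $\omega_Y(D)$ on a smooth open set whose complement has codimension at least two;
\item $\Omega-\dlog y$ is regular on a smooth open set meeting $D_1$;
\item $\Omega$ generates $\omega_{Y'}(-eE)$ on a smooth open set meeting $E$.
\end{itemize}
After inverting a nonzero element of $B$, the geometric fibers of $Y$ and $Y'$ are normal birational varieties, those of $E$ and of the components of $D$ are prime divisors, those of $D$ are reduced, and the three facts hold in every geometric fiber \cite[\S8--9]{EGA}. A maximal ideal of $B$ has finite residue field. The previous paragraph, applied to a geometric fiber over such an ideal, gives $e\geq-1$.
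\end{proof}

\subsection{The volume form of a cone complex}\label{sec_vertex}
Let $\Sigma$ and $h$ be as in Theorem \ref{thm_C}, and put $A=\kk[\Sigma]$. Let $d-1$ be the dimension of the sphere $h^{-1}(1)$. We may assume $d\geq1$, since otherwise $Y$ is a point. As $A_0=\kk$, the function $h$ vanishes only at the common apex of the cones. So $|\Sigma|$ is the cone over $h^{-1}(1)$, and is homeomorphic to $\RR^d$.

Fix an orientation of $|\Sigma|$. Every maximal cone has dimension $d$ and inherits an orientation. Every cone of dimension $d-1$ lies in exactly two maximal cones, which induce opposite orientations on it. For a maximal cone $\sigma$, put
\[ \theta_\sigma:=\dlog(z^{m_1},\dots,z^{m_d})\,, \]
where $m_1,\dots,m_d$ is any positively oriented basis of $M_\sigma$.

\begin{lemma}\label{lem_vertex}
The algebra $A$ is Cohen--Macaulay of dimension $d$. Its canonical module $\omega_A$ is freely generated by an element $\theta$ that equals $\theta_\sigma$ on the open torus of each component $\Spec\kk[\sigma]$.
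\end{lemma}

\begin{proof}
Orient the non-maximal cones arbitrarily, and put $L_i=\bigoplus_{\dim\sigma=i}\kk[\sigma]$. The restriction maps to faces, multiplied by incidence signs, give a complex of graded $A$-modules
\begin{equation}\label{eq_complex}
0\longrightarrow A\longrightarrow L_d\longrightarrow L_{d-1}\longrightarrow\cdots\longrightarrow L_0\longrightarrow0\,.
\end{equation}
The part of $L_\bullet$ spanned by the copies of a monomial $z^m$ is the cellular chain complex of the cones containing $m$. It computes the local homology $H_\bullet(|\Sigma|,|\Sigma|\setminus\{m\};\kk)$, which is spanned by the orientation class in degree $d$. Hence \eqref{eq_complex} is exact.

Normal affine monoid algebras are Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}, so $L_i$ has depth $i$ at the irrelevant ideal. Let $Z_i$ be the kernel of the map leaving $L_i$. The depth lemma \cite[Proposition 1.2.9]{BH}, applied to $0\to Z_i\to L_i\to Z_{i-1}\to0$, gives $\depth Z_i\geq i$ by induction. Thus $A=Z_d$ is Cohen--Macaulay.

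Let $\tau=\sigma_+\cap\sigma_-$ be a cone of dimension $d-1$, with $\sigma_\pm$ maximal, and let $m$ be an integral point in its relative interior. Then
\[ A[z^{-m}]\simeq\kk[w_2^{\pm1},\dots,w_d^{\pm1}][x_+,x_-]/(x_+x_-)\,, \]
where the $w_i$ are the monomials of a basis of $M_\tau$, and $x_\pm$ is a monomial of $\sigma_\pm$ at lattice distance one from $\tau$. The canonical module of this hypersurface is freely generated by the form equal to $\dlog(x_+,w)$ on one branch and to $-\dlog(x_-,w)$ on the other. Since $\sigma_+$ and $\sigma_-$ induce opposite orientations on $\tau$, these forms are $\theta_{\sigma_+}$ and $\theta_{\sigma_-}$ up to a common sign.

These open sets cover $\Spec A$ outside a closed subset of codimension at least two. So the $\theta_\sigma$ trivialize $\omega_A$ away from that subset. The trivialization extends, because $A$ and $\omega_A$ are maximal Cohen--Macaulay modules.
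\end{proof}

\subsection{End of the proof of the criterion}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Let $S$ be the Rees algebra, so that $S/sS=A$.

\emph{Step 1: the variety $Y$.} By Lemma \ref{lem_vertex}, the graded domain $S$ is Cohen--Macaulay of dimension $d+1$. It is regular in codimension one: $S[s^{-1}]=R[s^{\pm1}]$ is normal, and at a height one prime containing $s$ the maximal ideal is generated by $s$, since $A$ is reduced. So $S$ is normal, and therefore so is $Y$. For homogeneous $u\in S$ of degree $r>0$, the chart $\{u\neq0\}$ of $Y$ is the quotient of the Cohen--Macaulay scheme $\Spec S/(u-1)$ by the $r$-th roots of unity. Hence $Y$ is Cohen--Macaulay \cite[Corollary 6.4.6]{BH}. Finally, $D=\Proj A$ is the reduced union of the divisors $D_\sigma=\Proj\kk[\sigma]$, for $\sigma$ maximal. This proves (i).

\emph{Step 2: the volume form.} The modules $\omega_S$ and $\omega_A$ are graded by the action of $\G_m$ on differential forms, and $\theta$ has degree $0$. Adjunction gives an isomorphism $\omega_S/s\omega_S\simeq\omega_A$, which sends a form $\Theta$ to the residue of $\Theta/s$. So $\theta$ lifts to an element $\Theta\in\omega_S$ of degree $1$, and $\Theta$ generates $\omega_S$ by the graded Nakayama lemma. On $\Spec S[s^{-1}]=X\times\G_m$, the form $\Theta/s$ is $\G_m$-invariant, so
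\[ \frac{\Theta}{s}=\frac{ds}{s}\wedge\Omega \]
for a $d$-form $\Omega$ with no zeros or poles on the smooth locus of $X$.

\emph{Step 3: the form along a boundary divisor.} Fix a maximal cone $\sigma$, and let $\mathfrak p$ be the kernel of $S\to\kk[\sigma]$. Let $v$ be the valuation of the discrete valuation ring $S_{\mathfrak p}$, so that $v(s)=1$. This ring dominates the local ring of $Y$ at $D_\sigma$. Hence the restriction of $v$ to $\kk(Y)$ is a positive multiple of $\ord_{D_\sigma}$.

Choose a positively oriented basis $m_1,\dots,m_d$ of $M_\sigma$ with $h(m_2)=\dots=h(m_d)=0$, where $h|_\sigma$ is extended linearly. Then $h(m_1)\neq0$. Each $m_i$ is a difference of integral points of $\sigma$, so $z^{m_i}$ lifts to a quotient $u_i$ of homogeneous elements of $S\setminus\mathfrak p$. Put
\[ y_i:=u_i\,s^{-h(m_i)}\,. \]
These elements have degree zero, so they lie in $\kk(Y)$. The form $\frac{ds}{s}\wedge\dlog y=\frac{ds}{s}\wedge\dlog u$ has a simple pole along $\Spec\kk[\sigma]$ with residue $\theta_\sigma$. By Step 2, so does $\frac{ds}{s}\wedge\Omega$. Their ratio $f\in\kk(Y)$ therefore satisfies $v(f-1)>0$. In other words,
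\begin{equation}\label{eq_leading}
\Omega=f\dlog y\,,\qquad \ord_{D_\sigma}(f-1)>0\,.
\end{equation}

The functions $y_2,\dots,y_d$ restrict to the algebraically independent functions $z^{m_2},\dots,z^{m_d}$ on $D_\sigma$. Moreover $\ord_{D_\sigma}y_1\neq0$, because $v(y_1)=-h(m_1)$. So $\dlog y$ has a pole of order exactly one along $D_\sigma$, and by \eqref{eq_leading} the same is true of $\Omega$. As $\sigma$ was arbitrary, $\divi\Omega=-D$. This proves (ii).

By \eqref{eq_leading} again, $\Omega-\dlog y=(f-1)\dlog y$ has no pole along $D_\sigma$. Theorem \ref{thm_D} now gives (iii).
\end{proof}

\end{document}
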